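\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{pg}[lem]{}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{lem}

\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\title{Topological reconstruction of varieties via ray equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the reconstruction theorem of Koll\'ar, Lieblich, Olsson and Sawin. It says that a normal proper variety of dimension at least $2$ is determined by its Zariski space together with linear equivalence of divisors, and by the space alone over an uncountable algebraically closed field of characteristic $0$.

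No form of the fundamental theorem of projective geometry is used. We show instead that ray equivalence of divisors is preserved, and read off the function field from values at closed points. The first statement is proved over every field: over finite fields we need neither dimension at least $3$ nor the Cohen--Macaulay property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A homeomorphism between the Zariski spaces of two varieties need not come from algebra. Any bijection between the closed points of two curves gives one, and there are homeomorphic projective planes of different characteristics \cite{WK}. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}, extending work of Lieblich and Olsson \cite{LO}, showed that in dimension at least $2$ the missing information is linear equivalence of divisors. They also showed that over uncountable algebraically closed fields of characteristic $0$ nothing is missing.

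Their proof follows Bogomolov and Tschinkel \cite{BT} in recovering the projective geometry of linear systems. Only some of the lines in a linear system are visible in the topology, so it requires three new versions of the fundamental theorem of projective geometry, one of them probabilistic. Koll\'ar \cite{Kol} recovered linear equivalence over other fields of characteristic $0$; see \cite{Ces} for an exposition, and the book \cite{Book} for a full account of both steps. Recently Castle and O'Gorman \cite{CO} treated all quasi-projective varieties over uncountable algebraically closed fields. They replace projective geometry by the Zilber trichotomy of model theory.

We give a direct proof of the theorem of \cite{KLOS}, in the following form.

\begin{mainthm}
Let $X$ and $Y$ be normal, geometrically integral varieties of dimension at least $2$ over fields $k$ and $l$. Assume that they are proper or, more generally, divisorially proper. Let $\phi:|X|\to|Y|$ be a homeomorphism.
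\begin{enumerate}
\item[\bf A.] If $\phi$ and $\phi^{-1}$ preserve linear equivalence of divisors, then $\phi$ underlies a unique isomorphism of schemes $X\to Y$.
\item[\bf B.] If $k$ and $l$ are uncountable, algebraically closed and of characteristic $0$, then $\phi$ and $\phi^{-1}$ preserve linear equivalence. Hence $\phi$ underlies a unique isomorphism of schemes.
\end{enumerate}
\end{mainthm}

The idea is to track a finer relation than linear equivalence. For a finite set $S$ of closed points, call a divisor \emph{$S$-trivial} if it is the divisor of a function equal to $1$ on $S$. If $\phi$ preserves this property, then every nonconstant function on $X$ has a canonical image on $Y$, and a short computation shows that this correspondence is a field isomorphism (Section~\ref{sec:ray}).

Now $A-B$ is $S$-trivial when a third member of the pencil spanned by $A$ and $B$ passes through $S$. The $S$-trivial divisors form a group, so only generators need to be treated. It is therefore enough to know that $\phi$ keeps certain well-chosen triples of divisors collinear (Sections~\ref{sec:pencils} and~\ref{sec:A}). Over infinite fields this is a pigeonhole argument. Over finite fields it follows from a dimension count in a Chow variety, and the same count drives the proof of {\bf B} (Section~\ref{sec:B}).

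\begin{remarks}\leavevmode
\begin{enumerate}
\item Statement {\bf A} includes the divisorially proper versions given in the body of \cite{KLOS}. When $k$ is finite, that paper assumes that $X$ is Cohen--Macaulay of dimension at least $3$. Neither assumption is used here.

\item Besides the three theorems on projective geometry, we dispense with the comparison of homogeneous coordinate rings in \cite[\S4]{KLOS}. For {\bf B} we dispense with the countability of irrational pencils, and with the intersection-theoretic test for members of a pencil in \cite[\S5]{KLOS}. No result of the papers discussed above is used in the proof.

\item Several ideas are borrowed. From \cite{KLOS} come the reduction to a large quasi-projective open set and the recognition of pencils through their base loci. So do the passage to reduced divisors and the detection of multiplicities by counting points on curves. Lemma~\ref{lem:disjoint} is a variant of results in \cite{BPS} and \cite[\S5.2]{KLOS}. Comparing sections through their zeros on a subvariety and their values on a finite set is the basis of Koll\'ar's linkage \cite{Kol}. Ray equivalence is classical \cite{Serre}, and was used for the reconstruction of curves in \cite[\S8]{BKT}. Recovering addition from a multiplicative map that respects orders and values goes back to Uchida \cite{Uch}.
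\end{enumerate}
\end{remarks}

\subsection{Conventions}

A \emph{variety} is a separated, geometrically integral scheme of finite type over a field. As in \cite{KLOS}, a variety $X$ over $k$ is \emph{divisorially proper} if it is normal, $H^0(X,\OO_X)=k$, and $H^0(X,\OO_X(D))$ is finite-dimensional for every Weil divisor $D$. Normal proper varieties are divisorially proper. On such a variety a function without poles is constant. Thus a function is determined up to $k^\times$ by its divisor, and a nonzero effective divisor is never principal.

The function fields of $X$ and $Y$ are $K$ and $L$. A prime denotes the image under $\phi$ of a point, subset or divisor. A divisor is \emph{reduced} if its coefficients are $0$ or $1$, and it \emph{avoids} a set if its support does. A \emph{pencil} is a line in a complete linear system whose members have no common component. Its \emph{base locus} is the intersection of any two members. If $g$ is a dominant rational map to a regular projective curve, the \emph{fiber} $g^*c$ over a closed point $c$ is the pullback divisor. The \emph{degree} of a divisor on a quasi-projective variety in $\P^N$ is the degree of its closure.

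\subsection{Quoted results}

Apart from textbook material, we use the following. In (Q1)--(Q3), $V$ is a regular quasi-projective variety of dimension at least $2$.
\begin{enumerate}
\item[(Q1)] Over an infinite field, let $\Lambda$ be a linear system on $V$ that defines an immersion outside a finite set. Then the members in a dense open subset of $\Lambda$ are geometrically integral \cite[Th\'eor\`eme 6.3]{Jou}.
\item[(Q2)] Over a finite field, let $V\subset\P^N$. The proportion of forms of degree $m$ that cut out a geometrically integral divisor on $V$ tends to $1$ as $m\to\infty$. (Geometric irreducibility is \cite[Theorem 1.1]{CP}, and generic smoothness is \cite[Theorem 3.2]{Poo}.)
\item[(Q3)] Over an algebraically closed field, let $V$ dominate a smooth curve whose function field is algebraically closed in that of $V$. Then all but finitely many fibers are prime divisors \cite[Corollary 7.3]{Bad}.
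\item[(Q4)] Over an algebraically closed field, the effective cycles of given dimension and degree on a projective variety are the closed points of a projective Chow variety. The incidence relation is closed, and the prime cycles form an open subset \cite[I.3]{Rat}.
\item[(Q5)] A variety over a finite field has a point over every extension of sufficiently large degree \cite{LW}.
\item[(Q6)] In characteristic $0$, a smooth quasi-projective variety has a smooth projective compactification \cite{Hir}. A rational map from a smooth variety to an abelian variety, and hence to a smooth projective curve of positive genus, is a morphism \cite[Theorem 3.1]{Mil}.
\end{enumerate}

\section{Ray equivalence and function fields}\label{sec:ray}

This section reduces statement {\bf A} to an assertion about differences of reduced divisors.

\subsection{Reduction to regular quasi-projective varieties}

\begin{lem}\label{lem:glue}
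Suppose that $\sigma:K\to L$ is a field isomorphism with $\dv\sigma(f)=(\dv f)'$ for all $f\in K^\times$. Then $\phi$ underlies a unique isomorphism of schemes.
\end{lem}

\begin{proof}
By normality, $\OO_X(U)$ consists of the functions having no pole that meets $U$. So $\sigma$ carries $\OO_X(U)$ onto $\OO_Y(U')$ for every nonempty open $U$, which gives the isomorphism.

Two isomorphisms inducing $\phi$ differ by an automorphism of $K$ of the form $f\mapsto c_ff$ with $c_f\in k^\times$. For $f\notin k$, the equation $1+c_ff=c_{1+f}(1+f)$ forces $c_f=1$. The nonconstant functions generate $K$, so the automorphism is trivial.
\end{proof}

\begin{pg}\label{pg:reduce}
Deleting corresponding closed subsets of codimension at least $2$ from $X$ and $Y$ does not change divisors, linear equivalence or divisorial properness. Nor does it affect the existence of $\sigma$. By normality and Chow's lemma, $X$ and $Y$ are regular and quasi-projective outside such subsets. \emph{From now on we assume that $X$ and $Y$ are regular and quasi-projective.}
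\end{pg}

\subsection{Moving lemmas}

The letters $S$ and $T$ always denote nonempty finite sets of closed points.

\begin{defn}
A divisor is \emph{$S$-trivial} if it equals $\dv f$ for a function $f$ that is regular with value $1$ at every point of $S$.
\end{defn}

\begin{pg}\label{pg:third}
Let $A,B,H$ be distinct members of a pencil, with $A$ avoiding $S$ and $H$ containing $S$. Then $A-B$ is $S$-trivial. Indeed, we may scale equations $s$ and $t$ of $A$ and $B$ so that $s-t$ is an equation of $H$, and then $s/t=1$ on $S$.
\end{pg}

\begin{lem}\label{lem:values}
Fix $S$ and an embedding $X\subset\P^N$. For $m\gg0$, every element of $H^0(S,\OO(m))$ is the restriction of a form of degree $m$ that cuts out a geometrically integral divisor on $X$.
\end{lem}

\begin{proof}
For $m\gg0$ the forms of degree $m$ surject onto $H^0(S,\OO(m))$, and those vanishing on $S$ define an immersion of $X\setminus S$. If $k$ is infinite, apply (Q1) to the forms whose restriction is a multiple of the given element, and rescale. If $k$ is finite, the forms with the given restriction make up a positive proportion that is independent of $m$, so (Q2) applies.
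\end{proof}

In particular, we can make such a divisor contain given points and avoid others. We can also make it differ from given prime divisors, by having it avoid a point on each.

\begin{defn}
Let $Z$ be a closed subset. A reduced divisor $A$ is \emph{solid outside $Z$} if no component of $A$ lies in $Z$, the set $A\setminus Z$ is connected, and some component of $A$ is geometrically integral.
\end{defn}

\begin{lem}\label{lem:enlarge}
Let $A_0$ and $B_0$ be linearly equivalent reduced divisors avoiding $S$. There are an embedding $X\subset\P^N$ and a set $T$ disjoint from $S$ with the following property. For each $m\gg0$ there is an effective divisor $U$ avoiding $S$ such that $A_0+U$ and $B_0+U$ are cut out by forms of degree $m$, contain $T$, and are solid outside every closed set disjoint from $T$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:values}, there is a prime divisor $U_1$ that avoids $S$, is not a component of $A_0+B_0$, and makes $A_0+U_1$ very ample. Embed $X$ by the complete linear system $|A_0+U_1|$. Let $T$ consist of one closed point on each component of $A_0+B_0+U_1$.

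For $m\gg0$, some form of degree $m-1$ cuts out a geometrically integral divisor $U_2$ that contains $T$, avoids $S$, and differs from all these components. Take $U=U_1+U_2$. Every component of $A_0+U$ or $B_0+U$ meets $U_2$ at a point of $T$, which gives solidity.
\end{proof}

\begin{lem}\label{lem:generate}
The group of $S$-trivial divisors is generated by its elements of the form $A_0-B_0$, with $A_0$ and $B_0$ reduced and avoiding $S$.
\end{lem}

\begin{proof}
Let $P$ be a prime divisor avoiding $S$, and let $\mathcal F$ be a finite set of prime divisors. We claim that there is an $S$-trivial divisor $P+U-W$ such that $P+U+W$ is reduced and avoids $S$, and $U+W$ has no component in $\mathcal F$.

Enlarge $S$ by a point outside $P$ on each member of $\mathcal F\setminus\{P\}$, and apply Lemma~\ref{lem:enlarge} with $A_0=B_0=P$. By Lemma~\ref{lem:values}, some form that agrees on $S$ with the equation of $P+U$ and is nowhere zero on $T$ cuts out a prime divisor $W$. This proves the claim.

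Now write an $S$-trivial divisor as $D=\sum\epsilon_iP_i$, where $\epsilon_i=\pm1$ and the prime divisors $P_i$ may repeat. Choose $U_i$ and $W_i$ in turn by the claim, using new components each time. Then
\[
D=\sum\epsilon_i(P_i+U_i-W_i)+\sum\epsilon_i(W_i-U_i).
\]
Each $P_i+U_i-W_i$ has the required form, and so does the last sum.
\end{proof}

\subsection{Recovering the function field}

\begin{thm}\label{thm:field}
Suppose that for every $S$, a divisor $D$ on $X$ is $S$-trivial if and only if $D'$ is $S'$-trivial. Then there is a field isomorphism $\sigma:K\to L$ with $\dv\sigma(f)=(\dv f)'$ for all $f\in K^\times$.
\end{thm}

\begin{proof}
Put $K^\flat=(K\setminus k)\cup\{1\}$. For $f\in K^\flat$, let $N(f)$ be the set of closed points at which $f$ is regular with value $1$. This set is infinite, because for nonconstant $f$ the function $f-1$ vanishes along a divisor.

Apply the hypothesis to pairs of points of $N(f)$. It shows that there is a unique $\sigma(f)\in L^\flat$ that has divisor $(\dv f)'$ and equals $1$ on $N(f)'$. Its value at one point of $N(f)'$ already determines it, so
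\begin{equation}\label{eq:mult}
\sigma(fg)=\sigma(f)\sigma(g)\quad\text{if }N(f)\cap N(g)\neq\emptyset.
\end{equation}
The same construction for $\phi^{-1}$ gives an inverse of $\sigma:K^\flat\to L^\flat$.

\emph{Values.} Fix a closed point $x$. For $a\in\kappa(x)^\times$, choose $f\in K^\flat$ with $f(x)=a$ and set $\sigma_x(a)=\sigma(f)(x')\in\kappa(x')^\times$. Suppose that $f_1$ and $f_2$ are two choices. Pick $y_i\in N(f_i)\setminus\{x\}$, and a function $f$ with $f(x)=a$ and $f(y_1)=f(y_2)=1$. By \eqref{eq:mult}, $\sigma(f)=\sigma(f/f_i)\sigma(f_i)$, and $\sigma(f/f_i)(x')=1$. So $\sigma_x$ is well defined.

Any two values at $x$ are taken by functions equal to $1$ at a common second point, so $\sigma_x$ is multiplicative. By symmetry it is bijective. Put $\sigma_x(0)=0$. Since $\sigma$ respects zeros and poles,
\begin{equation}\label{eq:values}
\sigma(f)(x')=\sigma_x(f(x))\quad\text{for all }f\in K^\flat\text{ regular at }x.
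\end{equation}

\emph{Addition.} Let $a\in\kappa(x)^\times$. By Lemma~\ref{lem:values}, there is a ratio of forms $f$ with $f(x)=a$ whose divisor of zeros is a prime divisor $W$. The function $1-f$ has the same polar divisor as $f$, and equals $1$ on $W$ away from the poles. Hence $1-\sigma(1-f)$ has the same polar divisor as $\sigma(f)$, and vanishes along $W'$. The quotient
\[
\frac{1-\sigma(1-f)}{\sigma(f)}
\]
therefore has no poles and is constant. Its value at a point of $N(f)'$ is $1$. Evaluating at $x'$ gives $\sigma_x(1-a)=1-\sigma_x(a)$. As $\sigma_x$ is an isomorphism of multiplicative groups, it also sends $-1$ to $-1$. It follows that $\sigma_x$ is an isomorphism of fields.

Every constant is a difference of nonconstant functions. So for every $f\in K$ there is a unique $\sigma(f)\in L$ satisfying the equality in \eqref{eq:values} for all closed points $x$ of some dense open set. This extends $\sigma$ to a ring homomorphism $K\to L$, which is bijective by symmetry. It takes $k$ to $l$, so it respects the divisors of constants as well.
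\end{proof}

\section{Images of pencils}\label{sec:pencils}

Here we show that a homeomorphism preserving linear equivalence keeps three members of a pencil collinear, provided that their images are solid. We begin with a lemma on a single variety, which is needed over finite fields and again in Section~\ref{sec:B}.

\subsection{Families of almost disjoint divisors}

\begin{lem}\label{lem:disjoint}
Let $V\subset\P^N$ be a smooth quasi-projective variety of dimension $n\geq2$ over an algebraically closed field, and let $Z\subset V$ be closed of codimension at least $2$. Let $(D_i)$ be effective divisors with $D_i\cap D_j\subset Z$ for $i\neq j$. Suppose that infinitely many $D_i$ have a component of degree at most $d$.

Then there is a dominant rational map $g:V\dashrightarrow C$ to a smooth projective curve, whose function field is algebraically closed in that of $V$, such that
\begin{enumerate}
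\item $g$ is defined on $V\setminus Z$;
\item $g$ contracts every component of every $D_i$;
\item for all but finitely many $i$, every component of $D_i$ is a fiber of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose infinitely many components of the same degree from distinct $D_i$, and call them \emph{marked}. By (Q4), the Chow variety of $\overline V$ has an irreducible locally closed subset $M$, of dimension $r\geq1$, which parametrizes prime divisors $P_t$ and in which the marked ones are dense. The incidence variety in $M\times\overline V$ is proper over $M$ with irreducible fibers of dimension $n-1$. Hence its open subset
\[
I=\{(t,y):y\in P_t\cap(V\setminus Z)\}
\]
is irreducible of dimension $r+n-1$.

We claim that $I\to V$ is injective. Let $J\subset I\times I$ be the set of pairs $((t_1,y),(t_2,y))$ with $t_1\neq t_2$. Since $V$ is smooth, $J$ is locally defined in $I\times I$ by $n$ equations. So if $J$ is nonempty, its dimension is at least $2r+n-2$. The fibers of $J\to M\times M$ have dimension at most $n-2$, so its image then contains a dense open set. This yields two distinct marked divisors meeting outside $Z$, a contradiction.

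It follows that $r=1$, and that the function field of $I$ is purely inseparable over that of $V$. A suitable power of a nonconstant function on $M$ is therefore a function $u$ on $V$, which is constant on all but finitely many $P_t$. Let $g:V\dashrightarrow C$ correspond to the algebraic closure, in the function field of $V$, of the subfield generated by $u$ and the constants. By (Q3), infinitely many marked divisors are fibers of $g$.

If a point $y$ is not on the fiber $g^*c$, the regular functions on the affine curve $C\setminus\{c\}$ pull back to functions regular at $y$, so $g$ is defined at $y$. Two marked fibers meet only in $Z$, which proves (1). A component $Q$ of some $D_i$ misses infinitely many marked fibers outside $Z$. So $g(Q\setminus Z)$ is a point, which proves (2). Finally, (3) follows from (2) and (Q3).
\end{proof}

\subsection{Collinearity}

For the rest of this section, $\phi$ and $\phi^{-1}$ preserve linear equivalence. Then $\phi$ induces bijections $|D|\to|D'|$, so $k$ and $l$ are both finite or both infinite.

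\begin{thm}\label{thm:collinear}
Let $A,B,H$ be distinct members of a pencil on $X$ with base locus $Z$. If $A',B',H'$ are solid outside $Z'$, then they lie on a line in $|A'|$.
\end{thm}

We prove this in the next two subsections.

\subsection{Infinite ground fields}

\begin{lem}\label{lem:pigeon}
Let $A$ be a member of a pencil on $X$ with base locus $Z$, and suppose that $A'$ is solid outside $Z'$. Then the images of the members of the pencil lie on finitely many lines through $A'$ in $|A'|$.
\end{lem}

\begin{proof}
For each member $W\neq A$, choose an equation $e_W\in H^0(Y,\OO(A'))$ of $W'$, and let $e_0$ be one of these. Since $W'\cap A'=Z'$, the ratio $e_W/e_0$ is a unit on $A'\setminus Z'$.

For each component $Q$ of $A'$, let $\widetilde Q$ be the normalization of a projective closure of $Q$. The zeros and poles of $e_W/e_0$ on $\widetilde Q$ lie among the finitely many prime divisors outside the preimage of $Q\setminus Z'$. A valuation trivial on $l$ takes only finitely many values on a finite-dimensional space of functions. So the members $W$ fall into finitely many classes, such that for $W_1$ and $W_2$ in the same class, $e=e_{W_1}/e_{W_2}$ has no zeros or poles on any $\widetilde Q$. Thus $e$ is algebraic over $l$ on each $Q$.

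On a geometrically integral component, $e$ is then a constant $\lambda\in l$. On any $Q\setminus Z'$, the algebraic function $e-\lambda$ is either zero or nowhere zero. By connectedness, $e=\lambda$ on all of $A'\setminus Z'$. As $A'$ is reduced, $e_{W_1}-\lambda e_{W_2}$ is a constant multiple of an equation of $A'$. So each class maps into a line through $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collinear} for infinite $k$]
Apply Lemma~\ref{lem:pigeon} to each of $A$, $B$ and $H$. The pencil is infinite, so it has two distinct members whose images lie on a common line through $A'$, on a common line through $B'$, and on a common line through $H'$. These three lines coincide.
\end{proof}

\subsection{Finite ground fields}

Suppose that $k$ and $l$ are finite. We will apply Lemma~\ref{lem:disjoint} over $\bar l$ to the images of the fibers of the pencil over all closed points of $\P^1_k$. The next two lemmas supply the degree bound.

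\begin{lem}\label{lem:constants}
We have $\#k=\#l$. A prime divisor $P$ and its image $P'$ have the same number of geometric components.
\end{lem}

\begin{proof}
Let $x$ be a closed point, and let $D$ increase through the effective divisors avoiding $x$. The spaces $H^0(X,\OO(D))$ exhaust $\OO_{X,x}$. So the proportion of members of $|D|$ that contain $x$ tends to $1/\#\kappa(x)$. The same proportions occur on $Y$, whence $\#\kappa(x)=\#\kappa(x')$.

For an irreducible closed subset $V\subset X$, let $k_V$ be the algebraic closure of $k$ in its function field. By (Q5), every dense open subset of $V$ has points over extensions of $k_V$ of two consecutive degrees. Hence $k_V$ is the largest finite field that embeds in $\kappa(x)$ for all closed points $x$ of some dense open subset of $V$. It follows that $\#k_V=\#l_{V'}$. Take $V=X$ and $V=P$, and note that $P$ has $[k_P:k]$ geometric components.
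\end{proof}

\begin{lem}\label{lem:growth}
Fix an embedding $Y\subset\P^N$ and an effective divisor $D$ on $Y$. The members of $|mD|$ have degree $O(m)$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic and let $(b_i)$ be a basis of $L$ over $L^p$. Write $e=\sum\lambda_i(e)^pb_i$ for $e\in L$, so that $\lambda_i(a^pe)=a\lambda_i(e)$. Since Frobenius is finite, each $\lambda_i(\OO_Y)$ is a coherent subsheaf of $L$. After enlarging $D$, these subsheaves lie in $\OO(D)$. Put $V_m=H^0(Y,\OO(mD))\subset L$. Using local equations of $D$, we get $\lambda_i(V_{pm})\subset V_{m+1}$.

Let $\overline Y$ be the normalization of the closure of $Y$. Choose an effective divisor $\Theta$ on $\overline Y$ that bounds the poles of the $b_i$ and of the finite-dimensional space $V_3$. We have
\[
V_{p^{j+1}+2}\subset V_{p(p^j+1)}\subset\sum_i(V_{p^j+2})^p\,b_i .
\]
By induction, the poles of $V_{p^j+2}$ are bounded by $(1+p+\dots+p^j)\Theta$. Hence those of $V_m$ are bounded by $2pm\Theta$. The zeros and the poles of a function on $\overline Y$ have the same degree, and the lemma follows.
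\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collinear} for finite $k$]
Let $f:X\dashrightarrow\P^1$ be the map given by the pencil. For a closed point $c\in\P^1_k$ of degree $m$, put $F_c=f^*c$, so that $F_c\sim mA$. The function field of each component of $F_c$ contains $\kappa(c)$. By Lemma~\ref{lem:constants}, each component of $F_c'$ has at least $m$ geometric components. These are conjugate, and $F_c'\in|mA'|$. By Lemma~\ref{lem:growth}, their degrees are bounded independently of $c$.

Now work over $\bar l$. Lemma~\ref{lem:disjoint}, applied to the divisors $F_c'$, gives $g:Y_{\bar l}\dashrightarrow C$. No fiber of $g$ is zero, since $Y_{\bar l}$ has no nonconstant regular function. So $g^*$ is injective on divisors. By part (3) of that lemma, we can fix $c$ such that $F_c'=g^*\delta$ with $\deg\delta\geq m=\deg c$.

The divisor $A'$ stays reduced over $\bar l$. The set $A'\setminus Z'$ stays connected, because the Galois group permutes its geometric connected components transitively and fixes one of them. Hence $A'\leq g^*a$ for some $a\in C$, and
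\[
m(g^*a-A')+g^*(\delta-ma)=F_c'-mA'\sim0 .
\]
The divisor $\delta-ma$ has nonnegative degree, and $\Pic^0(C)$ is torsion because $l$ is finite. So a positive multiple of $\delta-ma$ is linearly equivalent to an effective divisor. An effective principal divisor is zero, so $A'=g^*a$. In the same way $B'=g^*b$ for some $b$, and $H'$ is a fiber of $g$.

Let $u$ be a function with divisor $A'-B'$. As $a-b$ is torsion, a power of $u$ lies in $\bar l(C)$, and therefore so does $u$. Its divisor on $C$ is $a-b$, so $u:C\to\P^1$ is an isomorphism. Thus $A',B',H'$ are all fibers of $u$. Their equations are linearly dependent over $\bar l$, and hence over $l$.
\end{proof}

\section{The reconstruction theorem}\label{sec:A}

We now prove statement {\bf A}. Assume that $\phi$ and $\phi^{-1}$ preserve linear equivalence.

\subsection{Preservation of ray equivalence}

\begin{prop}\label{prop:ray}
If $D$ is $S$-trivial, then $D'$ is $S'$-trivial.
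\end{prop}

\begin{proof}
By Lemma~\ref{lem:generate}, we may assume that $D=A_0-B_0\neq0$, with $A_0$ and $B_0$ reduced and avoiding $S$. We will find a set $T$, divisors $A=A_0+U$ and $B=B_0+U$ avoiding $S$, and a section $h$ of $\OO(A)$ with the following properties. Here $s$ and $t$ are equations of $A$ and $B$, scaled so that $s=t$ on $S$.
\begin{enumerate}
\item[(i)] $A'$ and $B'$ contain $T'$, and are solid outside every closed set disjoint from $T'$.
\item[(ii)] $h$ vanishes on $S$ and is nowhere zero on $T$.
\item[(iii)] The divisors $H$, $W$, $G$ of $h$, $h+s$, $h+s-t$ have geometrically integral images.
\end{enumerate}

Grant this for the moment. The sections $h$ and $h+s$ are nowhere zero on $T$, while every component of $A$ and $B$ meets $T$. So $A,H,W$ are distinct members of a pencil whose base locus avoids $T$, and so are $B,G,W$. By Theorem~\ref{thm:collinear}, the triples $A',H',W'$ and $B',G',W'$ are collinear. Both $H'$ and $G'$ contain $S'$. By \ref{pg:third}, $A'-W'$ and $B'-W'$ are $S'$-trivial, and hence so is $D'=A'-B'$.

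\emph{Construction for finite $k$.} Apply Lemma~\ref{lem:enlarge} on $X$, so that $s$ and $t$ are forms of large degree $m$. The forms $h$ of degree $m$ that satisfy (ii) make up a positive proportion, independent of $m$. Translation by $s$ or by $s-t$ permutes the forms of degree $m$. So by (Q2), the proportion of $h$ for which one of $H,W,G$ is not geometrically integral tends to $0$, whatever $s$ and $t$ are. Choose $h$ accordingly. By Lemma~\ref{lem:constants}, $\phi$ preserves geometric integrality of divisors, which gives (i) and (iii).

\emph{Construction for infinite $k$.} Apply Lemma~\ref{lem:enlarge} on $Y$, to $A_0'$, $B_0'$ and $S'$. This gives (i). Let $\Lambda\subset|A'|$ be the linear system of members containing $S'$, and let $\Lambda^+$ be the span of $\Lambda$ and $A'$. For $m\gg0$ both define immersions of $Y\setminus S'$. By (Q1), they have dense open subsets $\Omega$ and $\Omega^+$ consisting of geometrically integral divisors. Choose $H'\in\Omega$ general, so that it avoids $T'$ and the line $A'H'$ meets $\Omega^+$. Let $h_0$ be an equation of its preimage $H$.

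The prime divisor $H$ avoids $T$, while $s$ and $s-t$ vanish on $T$. So $\langle h_0,s\rangle$ and $\langle h_0,s-t\rangle$ are pencils whose base loci avoid $T$. We apply Lemma~\ref{lem:pigeon} to both.

The image of the first pencil lies on finitely many lines through $A'$, and also on finitely many lines through $H'$. So all but finitely many of its points lie on the line $A'H'$, and all but finitely many of those lie in $\Omega^+$. The image of the second pencil lies in $\Lambda$, on finitely many lines through $H'\in\Omega$. So all but finitely many of its points lie in $\Omega$. Thus $h=ch_0$ satisfies (ii) and (iii) for all but finitely many $c\in k^\times$.
\end{proof}

\begin{proof}[Proof of statement {\bf A}]
Proposition~\ref{prop:ray} applies to $\phi$ and to $\phi^{-1}$, so Theorem~\ref{thm:field} gives the field isomorphism $\sigma$. By \ref{pg:reduce}, Lemma~\ref{lem:glue} then applies to the original varieties.
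\end{proof}

\section{Uncountable fields of characteristic $0$}\label{sec:B}

It remains to prove statement {\bf B}. Let $k$ and $l$ be uncountable, algebraically closed and of characteristic $0$, and let $\phi$ be any homeomorphism.

Choose smooth projective compactifications $\overline X$ and $\overline Y$. A \emph{boundary divisor} is a prime divisor of $\overline X$ that misses $X$, and likewise for $\overline Y$. For a divisor $D$ on $\overline X$ we write $D'$ for $(D|_X)'$.

\subsection{Counting points on a curve}

Call an effective divisor $A$ on $\overline X$ \emph{admissible} if it is very ample and $A|_X$ is nonzero, reduced and connected.

\begin{lem}\label{lem:count}
Let $A$ be admissible and let $W\in|A|$ be general. There is a dominant rational map $g:Y\dashrightarrow\P^1$ whose fibers include $W'$, the images of infinitely many members of $|A|$, and a divisor $A'+R'$ with $R$ an effective divisor on $X$. If $A$ contains no boundary divisor, then $R=0$.
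\end{lem}

\begin{proof}
Let $f:\overline X\dashrightarrow\P^1$ be given by the pencil spanned by $A$ and $W$, with members $F_c=f^*c$. Put $Z=A\cap W\cap X$. Since $W$ is general, $Z$ is nonempty of codimension $2$ and $A|_X\setminus Z$ is connected. Moreover, $W$ and all but finitely many $F_c$ are prime divisors meeting $X$.

As $k$ is uncountable, infinitely many $F_c'$ have the same degree. Lemma~\ref{lem:disjoint} gives $g:Y\dashrightarrow C$, defined outside $Z'$, such that all but finitely many $F_c'$ are fibers. All of these contain $Z'$, so $g$ is not a morphism. By (Q6), $C\cong\P^1$.

Let $F$ be $A$ or $W$. Then $F'$ is reduced and $F'\setminus Z'$ is connected, so some fiber has the form $g^*a=F'+R'$ with $R$ effective. It remains to show that $R=0$ when $F$ contains no boundary divisor.

Let $\Gamma\subset\overline X$ be a general complete intersection curve of very ample divisors, and put $\Gamma_0=\Gamma\cap(X\setminus Z)$. Let $d=\Gamma\cdot A$. The curve $\Gamma$ is irreducible and avoids $A\cap W$. It meets $F$ in $d$ distinct points, all on $\Gamma_0$, and $\Gamma_0$ meets every component of $R$. The map $f|_\Gamma$ has degree $d$, so $\Gamma_0$ meets all but finitely many $F_c$ in exactly $d$ points.

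Hence the restriction of $g$ to the irreducible curve $\Gamma_0'$ has infinitely many fibers with exactly $d$ points. In characteristic $0$ its degree is therefore $d$. So the pullback of $g^*a=F'+R'$ to the normalization of $\Gamma_0'$ has degree at most $d$. The pullback of $F'$ alone has degree at least $d$. Thus $R'$ misses $\Gamma_0'$, and $R=0$.
\end{proof}

\subsection{Recovering linear equivalence}

\begin{proof}[Proof of statement {\bf B}]
For a very ample class $M$ on $\overline X$, let $\Phi(M)\in\Cl(Y)$ be the class of $A'$, where $A\in|M|$ is admissible and contains no boundary divisor. By Lemma~\ref{lem:count} with a common general $W$, this does not depend on $A$. The sum of general members of two very ample classes is again such a divisor, so $\Phi$ is additive. It therefore extends to a homomorphism $\Phi:\Pic(\overline X)\to\Cl(Y)$.

Let $P$ be a prime divisor on $\overline X$, and let $U$ be a general member of a sufficiently ample class. Then $A=P+U$ is admissible. Lemma~\ref{lem:count} gives an effective divisor $R_P$ on $X$ with
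\[
\Phi(P)=[W']-[U']=[P'+R_P'].
\]
If $P$ meets $X$, then $R_P=0$. If $P$ is a boundary divisor, then $P'=0$. Since $\Phi$ kills principal divisors, every $f\in K^\times$ satisfies
\begin{equation}\label{eq:boundary}
(\dv f)'+\sum_E\operatorname{ord}_E(f)\,R_E'\sim0,\tag{$*$}
\end{equation}
where $E$ runs over the boundary divisors of $\overline X$. In particular, if $f$ has no pole along a boundary divisor, then $-(\dv f)'$ is linearly equivalent to an effective divisor. The same statement holds for $\phi^{-1}$ and $\overline Y$.

We use it to show that each $R_E$ vanishes. Take $U$ and $g$ as above for $P=E$, so that $g^*a=U'+R_E'$ for some $a$. Choose $b\neq a$ such that $g^*b=F'$ for some $F\in|E+U|$, and such that no boundary divisor of $\overline Y$ maps to $b$. Compose $g$ with a coordinate on $\P^1$ that has its zero at $a$ and its pole at $b$. The resulting function has divisor $U'+R_E'-F'$ on $Y$, and has no pole along a boundary divisor of $\overline Y$. So on $X$, the divisor $F-U-R_E$ is linearly equivalent to an effective divisor. But $F\sim U$ on $X$, which forces $R_E=0$.

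By \eqref{eq:boundary}, $\phi$ takes principal divisors to principal divisors. By symmetry, so does $\phi^{-1}$. The last assertion of {\bf B} now follows from {\bf A}.
\end{proof}

\end{document}
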